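\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{case}{Case}[section]
\newcommand{\isk}{\mathrm{ISK}_4}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\title{\bf On hitting induced subdivisions of $K_4$ in graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\isk$ of a graph is an induced subgraph that is a subdivision of $K_4$. We show that the $\isk$'s of a bipartite $2$-degenerate graph of arbitrarily large girth can reproduce the packing and covering numbers of any set system. Hence deleting $k$ vertices to destroy every $\isk$ is W[2]-hard, although the non-induced version of this problem is fixed-parameter tractable. Up to a constant factor, the same simulation works for the induced subdivisions of every graph $H$ that has a $K_4$ minor or pathwidth at least six. Huynh and Kwon [\emph{SIAM J. Discrete Math.} \textbf{38} (2024)] asked for which $H$ the induced subdivisions of $H$ have the Erd\H{o}s--P\'osa property in $C_4$-free graphs. For all the graphs $H$ above the answer is negative, even for fractional packings and under any lower bound on the girth. The construction is reminiscent of the way in which the center of a wheel separates its sectors.

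\smallskip
\noindent{\bf Keywords: Induced subdivision; $\isk$; Wheel; Vertex deletion; Erd\H{o}s--P\'osa property}

\smallskip
\noindent{\bf AMS Subject Classification: 05C70, 05C75, 68Q27}
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges, and $[k]=\{1,\dots,k\}$. An \emph{induced $H$-subdivision} of a graph $G$ is an induced subgraph of $G$ isomorphic to a subdivision of $H$. When $H=K_4$ it is called an $\isk$. We write $\tau_H(G)$ for the least size of a vertex set meeting all induced $H$-subdivisions of $G$, and $\nu_H(G)$ for the largest number of pairwise vertex-disjoint ones. A \emph{fractional packing} gives nonnegative weights to the induced $H$-subdivisions so that those containing any one vertex have total weight at most one. The largest total weight of a fractional packing is $\nu^*_H(G)$. Thus $\nu_H(G)\le\nu_H^*(G)\le\tau_H(G)$. The $H$-subdivisions have the \emph{induced Erd\H{o}s--P\'osa property} in a class $\mathcal G$ if $\tau_H$ is bounded by a function of $\nu_H$ on $\mathcal G$. The associated computational problem, \textsc{Induced $H$-Subdivision Deletion}, asks for given $G$ and $k$ whether $\tau_H(G)\le k$. Its parameter is $k$.

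Subdivisions that need not be induced behave well in both respects. Erd\H{o}s and P\'osa \cite{EP} bounded the covering number of cycles in terms of their packing number. The work of Robertson and Seymour \cite{RS} extends this to subdivisions of $K_4$, and Liu \cite{Liu} proved a half-integral version for subdivisions of any fixed graph. Fomin et al.\ \cite{FLPSZ} showed that hitting all subdivisions of a fixed graph with $k$ vertices is fixed-parameter tractable.

In the induced setting, the first nontrivial case is $H=C_4$. Here the deletion problem is fixed-parameter tractable by a theorem of Marx \cite{Marx}. Kim and Kwon \cite{KK} established the induced Erd\H{o}s--P\'osa property for $C_4$ and disproved it for all longer cycles. Further graphs were treated by Kwon and Raymond.

\begin{theorem}[Kwon and Raymond \cite{KR}]\label{thm:KR}
In the class of all graphs, $H$-subdivisions have the induced Erd\H{o}s--P\'osa property if $H$ is the diamond, the $1$-pan or the $2$-pan. They do not have it in any of the following cases:
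\begin{itemize}
\item[(i)] $H$ is non-planar, or $H=K_{2,r}$ with $r\ge3$;
\item[(ii)] $H$ is a forest with two vertices of degree at least three in one component;
\item[(iii)] $H$ has an induced cycle of length at least five;
\item[(iv)] $H$ has a cycle $C$, and two adjacent vertices or any three vertices with no neighbor in $C$.
\end{itemize}
\end{theorem}

Several of these counterexamples are built from large complete joins, so one may hope for better behavior when the host graph has no induced $C_4$. Huynh and Kwon \cite{HK} confirmed this for $H=C_6$. They noted that it does not hold for every $H$, and raised the following question.

\begin{problem}[Huynh and Kwon \cite{HK}]\label{pro:HK}
For which graphs $H$ do $H$-subdivisions have the induced Erd\H{o}s--P\'osa property in $C_4$-free graphs?
\end{problem}

Kim and Kwon \cite{KK} also proposed studying the complexity of the covering and packing problems for induced $H$-subdivisions. For some graphs, such as $K_5$, even detection is NP-complete \cite{LLMT}. The graph $K_4$ is a natural test case. It satisfies none of the conditions of Theorem~\ref{thm:KR}, and $\isk$-free graphs have a decomposition theorem \cite{LMT} and a polynomial-time recognition algorithm \cite{Le}. In particular, one can decide whether $\tau_{K_4}(G)\le k$ in time $|V(G)|^{k+O(1)}$. We single out the following instance of the program of Kim and Kwon.

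\begin{problem}\label{pro:FPT}
Is \textsc{Induced $K_4$-Subdivision Deletion} fixed-parameter tractable?
\end{problem}

Call a graph \emph{narrow} if it has no $K_4$ minor and its pathwidth is at most five. Our first result answers Problem~\ref{pro:FPT} in the negative, unless $\mathrm{FPT}=\mathrm{W[2]}$.

\begin{theorem}\label{thm:hard}
Let $H$ be a graph that is not narrow, and let $g\ge1$. Then \textsc{Induced $H$-Subdivision Deletion} is W[2]-hard on bipartite $2$-degenerate graphs of girth greater than $g$.
\end{theorem}

The second result answers Problem~\ref{pro:HK} for every graph that is not narrow. These include $K_4$, all graphs of minimum degree at least three, and all trees of pathwidth at least six.

\begin{theorem}\label{thm:EP}
Let $H$ be a graph that is not narrow. For all $g,k\ge1$ there is a bipartite $2$-degenerate graph $G$ of girth greater than $g$ with $\nu_H^*(G)<2|E(H)|$ and $\tau_H(G)\ge k$.
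\end{theorem}

Both theorems come from one construction. A \emph{set system} is a list $\cE=(E_1,\dots,E_n)$ of nonempty subsets of $[m]$. We denote its packing, fractional packing and covering numbers by $\nu(\cE)$, $\nu^*(\cE)$ and $\tau(\cE)$.

\begin{theorem}\label{thm:main}
For every graph $H$ that is not narrow there is an integer $p$, with $1\le p\le|E(H)|$, for which the following holds. Given $g\ge1$ and a set system $\cE$ with $n$ sets on $m$ elements, one can construct, in time polynomial in $g$, $n$ and $m$, a bipartite $2$-degenerate graph $G$ of girth greater than $g$, with $O_H(gn^2m)$ vertices, such that
\[
\tau(\cE)\le\tau_H(G)\le p\,\tau(\cE),\qquad
\nu(\cE)\le\nu_H(G)\le p\,\nu(\cE),\qquad
\nu_H^*(G)\le p\,\nu^*(\cE).
\]
For $H=K_4$ one may take $p=1$.
\end{theorem}

We do not obtain a complete answer to Problem~\ref{pro:HK}, since our method says nothing about narrow graphs. Some of them, such as the triangle and the diamond, do have the property.

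Our construction has a parallel in the structure theory of $\isk$-free graphs. A \emph{wheel} consists of an induced cycle of length at least four, its \emph{rim}, and a \emph{center} with at least three neighbors on the rim. These neighbors are the \emph{spokes}, and they divide the rim into paths called \emph{sectors}. Chudnovsky et al.\ \cite{CLSSTV} proved that in $\{\isk,\text{triangle},K_{3,3}\}$-free graphs, a suitably chosen \emph{proper} wheel has the interiors of its sectors separated by the closed neighborhood of its center. Liu, Sun and Wang \cite{LSW} extended this to $\{\isk,\text{diamond},\text{bowtie},\text{prism},K_{3,3}\}$-free graphs and derived a $3$-coloring theorem from it. A similar separation occurs in the graphs that we build. Certain vertices, called hubs, receive so many consecutive spokes on certain paths that a subdivision containing a hub can only use pieces of those paths lying on one side of these spokes. Choosing a hub therefore switches off routes that would otherwise be available.

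Paths that run past the same hubs in a fixed order appear in the graphs of Pohoata \cite{Poh} and Davies \cite{Dav}. Assigning one copy of the target to each set of a set system is the method of Kim and Kwon \cite{KK}, who kept the copies from mixing by complete joins. It is also standard in W[2]-hardness proofs, such as those for deletion to wheel-free graphs \cite{Lok} and to perfect graphs \cite{HHJKV}. What is new here is an arrangement of hubs that keeps the copies from mixing and creates no unintended subdivision.

The rest of the paper has five sections. Section~2 recalls the facts on width parameters that we need. Section~3 introduces graphs defined by words and proves the sector lemma. Section~4 attaches such a graph to a set system and analyzes it. Section~5 proves Theorems~\ref{thm:main} and~\ref{thm:EP}. Section~6 proves Theorem~\ref{thm:hard} and further lower bounds.

\section{Preliminary}

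We write $\Delta(F)$, $\tw(F)$ and $\pw(F)$ for the maximum degree, treewidth and pathwidth of a graph $F$. The following facts are standard.

\begin{lemma}\label{lem:width}
\leavevmode
\begin{itemize}
\item[(i)] Taking a minor increases neither treewidth nor pathwidth, and $\tw(F)\le\pw(F)$.
\item[(ii)] A graph has no $K_4$ minor if and only if its treewidth is at most two. Outerplanar graphs have this property.
\item[(iii)] Every clique lies in a bag of every tree decomposition. Consequently, gluing two graphs of treewidth at most two along a (possibly empty) clique gives a graph of treewidth at most two.
\end{itemize}
\end{lemma}

So $F$ is narrow exactly when $\tw(F)\le2$ and $\pw(F)\le5$. If $H$ is not narrow, then no subdivision of $H$ is narrow. Moreover $\Delta(H)\ge3$, and so every subdivision of $H$ has maximum degree $\Delta(H)$.

A \emph{word} is a finite sequence, possibly empty, whose entries are called \emph{letters}. Concatenation is written as juxtaposition, and $\overline w$ is the reversal of $w$. For a set $Y$, the word $w|_Y$ is obtained from $w$ by erasing the letters outside $Y$.

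\section{Hubs and sectors}

Fix integers $\Delta\ge3$ and $g\ge1$. Let $Z$ be a finite set, whose members we call \emph{hubs}. Let $\cW$ be a finite list of words over $Z$, each with at least two letters. The graph $G(\cW)$ is built from the independent set $Z$ by doing the following for each word $w=w_0w_1\cdots w_\ell$ of $\cW$.
\begin{itemize}
\item[(i)] Add a new path $P_w$, the \emph{strand} of $w$. It has $2+(\ell-1)(\Delta+1)$ \emph{marked} vertices, including both of its ends, and consecutive marked vertices are at distance $2g$ along $P_w$.
\item[(ii)] Divide the marked vertices, in their order along $P_w$, into groups $M_0,\dots,M_\ell$, where $|M_0|=|M_\ell|=1$ and $|M_k|=\Delta+1$ for $0<k<\ell$.
\item[(iii)] For each $k$, join the hub $w_k$ to every vertex of $M_k$.
\end{itemize}
Thus the strand leads from $w_0$ to $w_\ell$. Each interior letter is the center of a wheel with at least $\Delta+1$ spokes on any induced cycle that contains the strand.

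\begin{lemma}\label{lem:sparse}
The graph $G(\cW)$ is bipartite and $2$-degenerate, and its girth is greater than $g$.
\end{lemma}
\begin{proof}
Put in one class the strand vertices at even distance, along their strand, from its first vertex. Put all remaining vertices in the other class. All marked vertices lie in the first class, so this is a bipartition.

Every strand vertex is adjacent to at most one hub. A subgraph that meets no strand has no edge. In a subgraph that meets a strand, its first vertex on that strand has degree at most two. This gives $2$-degeneracy.

Finally, every cycle contains both a hub and a strand vertex. It therefore enters some strand at a marked vertex and leaves it at a different marked vertex. Its length is at least $2g+2$.
\end{proof}

For $Y\subseteq Z$, let $\Gamma(Y)$ be the graph with vertex set $Y$ in which two distinct hubs are adjacent if they are consecutive letters of $w|_Y$ for some $w\in\cW$. The next lemma says that an induced subgraph of small maximum degree is controlled by this graph.

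\begin{lemma}[Sector lemma]\label{lem:sector}
Let $F$ be an induced subgraph of $G(\cW)$ with $\Delta(F)\le\Delta$, and let $Y=V(F)\cap Z$. If $\tw(\Gamma(Y))\le2$ and $\pw(\Gamma(Y))\le3$, then $F$ is narrow.
\end{lemma}
\begin{proof}
Let $C=c_1\cdots c_t$ be a component of $F-Y$. It is a subpath of a strand $P_w$, and we list its vertices in the direction of $P_w$. Write $w=w_0\cdots w_\ell$. Call an index $k$ \emph{active} if $w_k\in Y$ and $M_k$ meets $C$. The neighbors of $C$ in $Y$ are the hubs $w_k$ with $k$ active.

\begin{claim}\label{cl:active}
No index $k$ with $w_k\in Y$ lies strictly between two active indices.
\end{claim}

Such an index would satisfy $0<k<\ell$ and $M_k\subseteq V(C)$. Then $w_k$ would have at least $\Delta+1$ neighbors in $F$, which is impossible. Claim~\ref{cl:active} follows.

\medskip
Hence there are at most two active indices, and one of the following holds.
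\begin{itemize}
\item[(a)] $C$ has at most one neighbor in $Y$.
\item[(b)] $C$ has exactly two neighbors $y,y'$ in $Y$, and $yy'\in E(\Gamma(Y))$. Moreover, for some $s$, the neighbors of $y$ in $C$ lie in $\{c_1,\dots,c_s\}$ and those of $y'$ lie in $\{c_{s+1},\dots,c_t\}$.
\end{itemize}
Let $K_C$ be the set of neighbors of $C$ in $Y$. In both cases it is a clique of $\Gamma(Y)$. Let $F_C$ be $F[V(C)\cup K_C]$, with the edge $yy'$ added in case (b).

The graph $F_C$ is outerplanar. In case (a) it is a path with at most one additional vertex. In case (b) it is a subgraph of the cycle $yc_1\cdots c_ty'y$ with the non-crossing chords from $y$ to $c_1,\dots,c_s$ and from $y'$ to $c_{s+1},\dots,c_t$. Now $F$ is a subgraph of the graph obtained by gluing each $F_C$ to $\Gamma(Y)$ along $K_C$. By Lemma~\ref{lem:width}, $\tw(F)\le2$.

For the pathwidth, take a path decomposition of $\Gamma(Y)$ with bags of size at most four, using one empty bag if $Y=\emptyset$. For each component $C$ choose an original bag $B\supseteq K_C$. Directly after $B$, insert the bags
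\[
B\cup\{c_1\},\quad B\cup\{c_1,c_2\},\quad\dots,\quad B\cup\{c_{t-1},c_t\}.
\]
The result is a path decomposition of $F$ with bags of size at most six. So $\pw(F)\le5$, and Lemma~\ref{lem:sector} is proved.
\end{proof}

\section{The graph of a set system}

In this section we fix a graph $H$ that is not narrow, an integer $g\ge1$, and a set system $\cE=(E_1,\dots,E_n)$ on $[m]$. Put $\Delta=\Delta(H)$ and $V(H)=\{v_0,\dots,v_h\}$.

An edge $v_iv_j$ with $i<j$ is \emph{short} if $i=0$ or $j=i+1$, and \emph{long} otherwise. Let $p$ be the number of long edges. If all edges were short, then $H-v_0$ would be a union of disjoint paths and $H$ would be narrow. So $p\ge1$. For $H=K_4$ the only long edge is $v_1v_3$.

\medskip\noindent\textbf{Hubs.} There are two kinds of hubs.
\begin{itemize}
\item For $a\in[n]$ and $0\le i\le h$ there is a \emph{branch hub} $x_{a,i}$. The set $X$ of branch hubs is ordered lexicographically by $(a,i)$. We write $B_a=\{x_{a,0},\dots,x_{a,h}\}$.
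\item For each long edge $e$ and each $q\in[m]$ there is an \emph{element hub} $u_{e,q}$. We write $U_{e,a}=\{u_{e,q}:q\in E_a\}$.
\end{itemize}

\noindent\textbf{Threads.} For $a\in[n]$, let $A_a$ be the word listing $X\setminus B_a$ in increasing order. Let $A_a^+$ be its final segment, which lists $\bigcup_{b>a}B_b$. Put
\[
S_a=A_a^+\,\overline{A_a}\qquad\text{and}\qquad R_a=A_a\,\overline{A_a}.
\]
So $S_a$ climbs from $B_a$ to the top of $X$ and then descends to the bottom, while $R_a$ climbs from the bottom to the top and returns. Both skip $B_a$. For each edge $e=v_iv_j$ of $H$ with $i<j$, define the \emph{thread}
\[
T_{a,e}=
\begin{cases}
x_{a,i}\;S_a\;\overline{S_a}\;x_{a,j}&\text{if $e$ is short},\\[2pt]
x_{a,i}\;S_a\;u_{e,1}\;R_a\;u_{e,2}\;R_a\cdots R_a\;u_{e,m}\;\overline{S_a}\;x_{a,j}&\text{if $e$ is long}.
\end{cases}
\]
The \emph{stops} of $T_{a,e}$ are its first and last letters and, if $e$ is long, the letters in $U_{e,a}$. Each stop occurs only once in $T_{a,e}$. A \emph{piece} of $T_{a,e}$ is the segment from one stop to the next, with both stops included.

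Let $\cW$ be the list of the pieces of all threads, and let $G=G(\cW)$. There are $n|E(H)|$ threads, each of length $O_H(nm)$. Hence $G$ has $O_H(gn^2m)$ vertices and can be built in polynomial time.

For $a\in[n]$, let $F_a$ be the subgraph of $G$ induced by $B_a$, the sets $U_{e,a}$ for all long edges $e$, and the strands of the pieces of the threads $T_{a,e}$, $e\in E(H)$.

\begin{lemma}\label{lem:planted}
Each $F_a$ is an induced $H$-subdivision of $G$. Every vertex of $G$ other than an element hub belongs to exactly one $F_a$. An element hub $u_{e,q}$ belongs to $F_a$ if and only if $q\in E_a$.
\end{lemma}
\begin{proof}
An interior letter of a piece of $T_{a,e}$ is either in $X\setminus B_a$ or of the form $u_{e,q}$ with $q\notin E_a$. No such hub is in $F_a$. So the only edges of $F_a$ between a strand and the hubs are the two edges joining the ends of the strand to its stops. The strands and stops of $T_{a,e}$, where $e=v_iv_j$, therefore form a path from $x_{a,i}$ to $x_{a,j}$. These paths are internally disjoint, and $F_a$ is their union together with $B_a$. The other two statements are immediate from the definition.
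\end{proof}

We now show that every induced $H$-subdivision, whether or not it is one of the $F_a$, contains one of the sets $U_{e,a}$.

\begin{lemma}\label{lem:gamma}
Let $Y$ be a set of hubs such that $U_{e,a}\not\subseteq Y$ for every long edge $e$ and every $a\in[n]$. Then $\tw(\Gamma(Y))\le2$ and $\pw(\Gamma(Y))\le3$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(Y)$. The ends of each edge of $\Gamma$ are consecutive letters of $T_{a,e}|_Y$ for some thread $T_{a,e}$, and they occur in a common piece of that thread.

Let $a_1<\dots<a_r$ be the indices $a$ for which $B_a$ meets $Y$. Put $Y_s=Y\cap B_{a_s}$, and let $f_s$ and $l_s$ be the first and last members of $Y_s$. The argument depends on $r$.

\begin{case}
$r=0$.
\end{case}

If $e$ is short, then $T_{a,e}|_Y$ is empty. If $e$ is long, then $T_{a,e}|_Y$ lists the hubs $u_{e,q}\in Y$ in increasing order of $q$, and this list does not depend on $a$. So $\Gamma$ is a union of disjoint paths, and both bounds hold.

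\begin{case}
$r=1$.
\end{case}

Put $a=a_1$ and $f=f_1$. First consider a thread $T_{b,e}$ with $b\ne a$. Its first and last letters are not in $Y$. The word $A_b|_Y$ lists $Y_1$ in increasing order, and $A_b^+|_Y$ is either the same word or empty. Thus $S_b|_Y$ ends with $f$, while $R_b|_Y$ begins and ends with $f$. Each edge coming from this thread therefore joins two consecutive members of $Y_1$, or joins $f$ to an element hub.

Next consider a thread $T_{a,e}$, where $e=v_iv_j$. Here $S_a|_Y$ and $R_a|_Y$ are empty.

If $e$ is short, the thread gives at most the edge $x_{a,i}x_{a,j}$. When this edge is present, either $i=0$ and $x_{a,i}=f$, or $j=i+1$ and its ends are consecutive in $Y_1$.

If $e$ is long, then $T_{a,e}|_Y$ is a subsequence of $x_{a,i}\,u_{e,1}\cdots u_{e,m}\,x_{a,j}$. By hypothesis some stop $u\in U_{e,a}$ is missing from $Y$, and no piece contains both a letter before $u$ and a letter after $u$. So the edges coming from this thread form disjoint paths, none of which contains both $x_{a,i}$ and $x_{a,j}$. Each of these paths has at most one vertex in $Y_1$, and such a vertex is an end of the path.

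Different long edges use different element hubs. It follows that $\Gamma-f$ is a subgraph of a graph obtained from the path through $Y_1\setminus\{f\}$, in increasing order, by attaching pendant paths and adding components that are paths. This graph is a forest. It also has pathwidth at most two: move along the main path, and keep each of its vertices in the bag while traversing the paths pendant at that vertex. Adding $f$ to every bag gives $\tw(\Gamma)\le2$ and $\pw(\Gamma)\le3$.

\begin{case}
$r\ge2$.
\end{case}

\begin{claim}\label{cl:edges}
Every edge of $\Gamma$ has one of the following forms:
\begin{itemize}
\item[(i)] $yy'$, where $y$ and $y'$ are consecutive in $Y\cap X$;
\item[(ii)] $l_{s-1}f_{s+1}$, where $1<s<r$;
\item[(iii)] $yf_{s+1}$ with $y\in Y_s$ and $s<r$, or $yl_{r-1}$ with $y\in Y_r$;
\item[(iv)] $uf_1$ or $uf_2$, where $u$ is an element hub.
\end{itemize}
\end{claim}

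Consider a thread $T_{a,e}$. The word $A_a|_Y$ lists $Y\cap X$ in increasing order with at most one of the sets $Y_s$ left out. It is nonempty because $r\ge2$, and its first letter $f$ is $f_1$ or $f_2$. Its consecutive letters form pairs as in (i) or (ii). Since $A_a^+|_Y$ is a final segment of $A_a|_Y$, the same holds for distinct consecutive letters of $S_a|_Y$ and of $R_a|_Y$.

The word $S_a|_Y$ ends with $f$, and $R_a|_Y$ begins and ends with $f$. So the junction of $S_a$ and $\overline{S_a}$ in the thread of a short edge gives no edge of $\Gamma$. In the thread of a long edge, every element hub of $Y$ is preceded and followed by $f$ in $T_{a,e}|_Y$, which gives (iv).

It remains to consider the two end letters of the thread. Such a letter lies in $Y$ only if $a=a_s$ for some $s$. It is then next to the first letter of $S_a|_Y$. That letter is $f_{s+1}$ if $s<r$. If $s=r$, then $A_a^+|_Y$ is empty and that letter is $l_{r-1}$. This gives (iii), and Claim~\ref{cl:edges} follows.

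\medskip
For $y\in Y_s$, let $y^+$ be the next member of $Y_s$, with $l_s^+=l_s$. Arrange bags in the following order.
\begin{itemize}
\item First take $\{u,f_1,f_2\}$ for each element hub $u\in Y$.
\item Then, for $s=1,\dots,r-1$ in turn, take the bags $\{y,y^+,f_{s+1}\}$ for $y\in Y_s$ in increasing order. If $s\le r-2$, follow them by the bag $\{l_s,f_{s+1},f_{s+2}\}$.
\item Finally take the bags $\{l_{r-1},y,y^+\}$ for $y\in Y_r$ in increasing order.
\end{itemize}
Every edge in Claim~\ref{cl:edges} lies in one of these bags, and the bags containing any given hub are consecutive. So $\tw(\Gamma)\le\pw(\Gamma)\le2$. All three cases are settled, and Lemma~\ref{lem:gamma} is proved.
\end{proof}

\begin{corollary}\label{cor:contains}
Every induced $H$-subdivision of $G$ contains $U_{e,a}$ for some long edge $e$ and some $a\in[n]$.
\end{corollary}
\begin{proof}
An induced $H$-subdivision has maximum degree $\Delta$ and is not narrow. Apply Lemmas~\ref{lem:sector} and~\ref{lem:gamma} to its set of hubs.
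\end{proof}

\section{Main result}

We are ready to establish Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G$ and $p$ from Section~4. We have already bounded the order of $G$ and noted that $p=1$ for $K_4$. Lemma~\ref{lem:sparse} gives the sparsity conditions.

Let $D\subseteq V(G)$ meet every induced $H$-subdivision. Replace each element hub $u_{e,q}\in D$ by $q$. Every other vertex of $D$ lies in a unique $F_a$, and we replace it by an arbitrary element of $E_a$. Since $D$ meets every $F_a$, Lemma~\ref{lem:planted} shows that the resulting subset of $[m]$ meets every $E_a$. Hence $\tau(\cE)\le\tau_H(G)$. Conversely, suppose that $Q\subseteq[m]$ meets every $E_a$. Then the $p|Q|$ hubs $u_{e,q}$ with $e$ long and $q\in Q$ meet every $U_{e,a}$. Corollary~\ref{cor:contains} gives $\tau_H(G)\le p\,\tau(\cE)$.

If $E_a$ and $E_b$ are disjoint, then so are $F_a$ and $F_b$, by Lemma~\ref{lem:planted}. Hence $\nu(\cE)\le\nu_H(G)$.

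For the remaining bounds, use Corollary~\ref{cor:contains} to label each induced $H$-subdivision with one pair $(e,a)$ such that it contains $U_{e,a}$. Take a fractional packing in $G$ and fix a long edge $e$. Give $E_a$ the total weight of the subdivisions labelled $(e,a)$. The sets containing an element $q$ receive total weight at most one, because all the subdivisions contributing to them contain $u_{e,q}$. So we obtain a fractional packing of $\cE$, which is integral if the original packing is integral. Summing over the $p$ long edges gives $\nu_H^*(G)\le p\,\nu^*(\cE)$ and $\nu_H(G)\le p\,\nu(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Let $\cE$ consist of all $k$-element subsets of $[2k-1]$. The complement of any set of at most $k-1$ elements contains a member of $\cE$, so $\tau(\cE)\ge k$. Summing the packing constraints over all elements gives $k\,\nu^*(\cE)\le2k-1$, so $\nu^*(\cE)<2$. Now apply Theorem~\ref{thm:main}.
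\end{proof}

For integral packings, the gap can be polynomial in the order of the graph.

\begin{corollary}
For every $g$ there are arbitrarily large bipartite graphs $G$ of girth greater than $g$ in which any two $\isk$'s intersect and $\tau_{K_4}(G)=\Omega_g(|V(G)|^{1/4})$.
\end{corollary}
\begin{proof}
Let the elements be the edges of $K_n$, and let $E_a$ be the set of edges at the vertex $a$. Any two of these sets meet, and each element lies in only two of them. So $\nu(\cE)=1$ and $\tau(\cE)\ge n/2$. Theorem~\ref{thm:main}, with $p=1$, gives a graph with $O(gn^4)$ vertices and the required properties.
\end{proof}

Our graphs are $2$-degenerate, but their hubs have unbounded degree. A routine argument shows that this cannot be avoided. It uses the following theorem.

\begin{theorem}[Korhonen \cite{Kor}]\label{thm:Kor}
For all $d$ and $t$ there is an integer $w$ such that every graph of maximum degree at most $d$ and treewidth at least $w$ has an induced subgraph that is a subdivision of the $t\times t$ wall or the line graph of such a subdivision.
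\end{theorem}

\begin{proposition}
For every $d$, the $K_4$-subdivisions have the induced Erd\H{o}s--P\'osa property in triangle-free graphs of maximum degree at most $d$.
\end{proposition}
\begin{proof}
Let $G$ be such a graph, and put $k=\nu_{K_4}(G)$. Three bricks around an inner vertex of a subdivided wall form an $\isk$. So we can choose $t$, depending only on $k$, such that every subdivided $t\times t$ wall has $k+1$ disjoint $\isk$'s. Since $G$ is triangle-free, Theorem~\ref{thm:Kor} gives a tree decomposition of $G$ with bags of size at most $w=w(d,t)$.

The nodes whose bags meet a given $\isk$ form a subtree, and no $k+1$ of these subtrees are pairwise disjoint. For subtrees of a tree, the packing and covering numbers are equal. Hence some $k$ bags together meet every $\isk$, and $\tau_{K_4}(G)\le kw$.
\end{proof}

\section{Complexity of the deletion problem}

We rely on the following lower bounds for \textsc{Hitting Set}, the problem of deciding whether $\tau(\cE)\le k$. The last two are stated in their sources for \textsc{Set Cover} and \textsc{Dominating Set}, both of which are instances of \textsc{Hitting Set} with the same optimum.

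\begin{theorem}[\cite{CFK,LRSW,KLM}]\label{thm:HS}
\leavevmode
\begin{itemize}
\item[(i)] \textsc{Hitting Set} is W[2]-hard. Under the Exponential Time Hypothesis, it cannot be solved in time $f(k)(n+m)^{o(k)}$ for any computable $f$ \cite{CFK}.
\item[(ii)] For every constant $c\ge1$, it is W[2]-hard to distinguish $\tau(\cE)\le k$ from $\tau(\cE)>ck$ \cite{LRSW}.
\item[(iii)] Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no computable $f$ for which a fixed-parameter algorithm distinguishes $\tau(\cE)\le k$ from $\tau(\cE)>f(k)$ \cite{KLM}.
\end{itemize}
\end{theorem}

We restate Theorem~\ref{thm:hard} with two additions.

\begin{theorem}\label{thm:hard2}
Let $H$ be a graph that is not narrow, and let $g\ge1$. The following hold for input graphs that are bipartite, $2$-degenerate and of girth greater than $g$.
\begin{itemize}
\item[(i)] \textsc{Induced $H$-Subdivision Deletion} is W[2]-hard.
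\item[(ii)] Unless $\mathrm{FPT}=\mathrm{W[1]}$, there is no computable $f$ for which a fixed-parameter algorithm distinguishes $\tau_H(G)\le k$ from $\tau_H(G)>f(k)$.
\item[(iii)] Under the Exponential Time Hypothesis, \textsc{Induced $K_4$-Subdivision Deletion} cannot be solved in time $f(k)|V(G)|^{o(k)}$ for any computable $f$.
\end{itemize}
\end{theorem}
\begin{proof}
Given $(\cE,k)$, construct the graph $G$ of Theorem~\ref{thm:main} and use the parameter $pk$. This takes polynomial time.

If $\tau(\cE)\le k$, then $\tau_H(G)\le pk$. If $\tau(\cE)>pk$, then $\tau_H(G)>pk$. So (i) follows from Theorem~\ref{thm:HS}(ii) with $c=p$.

Similarly, $\tau(\cE)>f(pk)$ implies $\tau_H(G)>f(pk)$. So (ii) follows from Theorem~\ref{thm:HS}(iii).

For $H=K_4$ we have $\tau_H(G)=\tau(\cE)$, and $|V(G)|$ is polynomial in $n+m$. So Theorem~\ref{thm:HS}(i) gives (iii). It also gives (i) for $K_4$ directly, without the gap theorem.
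\end{proof}

Part (iii) shows that trying all sets of $k$ vertices and running the algorithm of Le \cite{Le} is optimal up to a constant factor in the exponent. Since our graphs are triangle-free, the same bounds hold for deletion to $\{\isk,\text{triangle}\}$-free graphs and to $\{\isk,\text{diamond},\text{bowtie}\}$-free graphs, the classes studied in \cite{CLSSTV} and \cite{LSW}.

Finally, both questions now have a complete answer for cliques.

\begin{corollary}
The $K_t$-subdivisions have the induced Erd\H{o}s--P\'osa property in $C_4$-free graphs if and only if $t\le3$. Unless $\mathrm{FPT}=\mathrm{W[2]}$, \textsc{Induced $K_t$-Subdivision Deletion} is fixed-parameter tractable if and only if $t\le3$.
\end{corollary}
\begin{proof}
For $t\ge4$, apply Theorems~\ref{thm:EP} and~\ref{thm:hard} with $g=4$. The case $t=1$ is trivial. For $t=2$ and $t=3$, the objects to be hit are the edges and the cycles, respectively. The Erd\H{o}s--P\'osa property then follows from a maximal matching and from \cite{EP}. The deletion problems are \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}, which are fixed-parameter tractable \cite{CFK}.
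\end{proof}

\end{document}
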